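\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{{\rm Tr}}
\begin{document}
\title{Sign of the persistent current in a multichannel ring coupled to a side branch}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that a long side branch fixes the sign of the persistent current of a multichannel ring over ranges of the electron number $N$ proportional to the size of the system. For free electrons at zero temperature and generic gate voltage, a bounded number of such ranges contain all but a vanishing fraction of the values of $N$. At any positive temperature, an appreciable current keeps its sign over such a range even with spin, disorder and arbitrary finite range interactions. At zero temperature interactions can destroy the effect. The rule of equal level slopes, by which the effect has been explained, holds in a sharp form for a contact at one site. It fails for wider contacts, even in the ring for which it was proposed.
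\end{abstract}
\maketitle

\noindent{\bf I Introduction}

A normal ring threaded by a flux $\phi$ carries a current in equilibrium \cite{bil}, which has been measured in single rings and in arrays \cite{exp}. The sign of this current is very sensitive to the number $N$ of electrons. In a single channel ring of spinless electrons, successive levels slope in opposite directions as functions of $\phi$. The response therefore alternates between diamagnetic and paramagnetic as electrons are added \cite{cheung}. This parity effect survives disorder and interactions \cite{leggett}. With several channels the alternation is irregular, but the sign still cannot be predicted unless $N$ is known accurately.

A finite wire attached to the ring changes the situation. Ref.~\cite{butt} treats weak coupling and charging. For strong coupling in one dimension, Deo found that the levels come in groups with a common slope, and traced this to phase slips at transmission zeros \cite{deo}. Sreeram and Deo \cite{sd} then diagonalized a clean $10\times5$ ring with branches of length 100 and widths 2, 4 and 6, for free electrons at zero temperature. They saw long ranges of $N$ with one sign of the current, which we call plateaus. The widest tolerated a 29\% fluctuation of $N$. From this they inferred their main result, a slope rule: all branch states between two states of the ring slope the same way. They also argued that interactions would make no difference. Ref.~\cite{md} added temperature for one channel of free electrons. On graphs, the response of single levels near zero flux has since been related to nodal counts \cite{berk,band}. We know of no proof of the slope rule or of the plateaus for more than one channel.

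One expects a long branch to act as a reservoir, and rings with an infinite lead are well understood \cite{open}. The difficulty is to justify this at each fixed $N$, since a grand canonical average hides any even--odd effect. For classical lattice gases the tool is the local limit theorem \cite{dt}. The quantum equivalence theorems of Ref.~\cite{equiv} need translation invariance or an average over positions, so they do not control a current flowing at one end of the system. A recent study \cite{dlw} takes the insensitivity of local observables to the total charge as an assumption, citing a proof for high temperatures.

Here we first prove a corrected slope rule for a contact at one site (Result 1). We then show that the rule is false for wider contacts (Result 2). The plateaus nevertheless exist, for rings of any size and disorder and branches of any width (Result 3). Finally we obtain them for interacting electrons at every positive temperature (Result 4). The main step there is a quantum counterpart of Ginibre's inequality for classical partition functions \cite{ginibre}, with a remainder that controls the current.

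\bigskip
\noindent{\bf II Theoretical Treatment}

We use the tight binding model of Ref.~\cite{sd}. The ring is a cylinder of length $L_r\ge3$ and width $w_r$, with $M=L_rw_r$ sites and nearest neighbour hopping $-1$. We allow it arbitrary real site energies and a uniform gate potential $U$. Unless stated otherwise, the branch is a clean strip of length $L_s$ and width $w_s<L_r$, with the same hopping. Its first row is joined site by site, also with hopping $-1$, to $w_s$ consecutive sites of the outer edge of the ring. These sites form the contact.

The flux passes through the hole only. We put the phase $\varphi=2\pi\phi/\phi_0$ on the bonds crossing a radial cut that avoids the contact, and assume $\sin\varphi\ne0$. Let $h$ be the one particle Hamiltonian, $n$ its dimension and $R$ its ring block. The current operator $J=-\partial_\varphi h$ is supported on the ring and has norm one. An eigenstate $\psi_l$ of energy $E_l$ carries the current $I_l=\psi_l^\dagger J\psi_l$, which is minus its slope if the level is nondegenerate. For free spinless electrons at zero temperature, $I(N)=\sum_{l\le N}I_l$.

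Let $G=(E-R)^{-1}$ and let $g$ be its block on the contact. The ring part $\psi_R$ of an eigenstate obeys $(E-R)\psi_R=f$, where $f$ is the amplitude hopping in from the branch and is supported on the contact. Since $\partial_\varphi G=-GJG$,
\begin{equation}
I_l=f^\dagger K(E_l)f,\qquad K(E)=-\partial_\varphi g(E),
\label{K}
\end{equation}
whenever $E_l$ is not a level of $R$.

The transverse modes of the strip, $m=1,\dots,w_s$, and their wave numbers $k_m$ are given by
\[
u_m(j)=\sqrt{\tfrac{2}{w_s+1}}\,\sin\tfrac{\pi mj}{w_s+1},\qquad
\epsilon_m=-2\cos\tfrac{\pi m}{w_s+1},\qquad E=\epsilon_m-2\cos k_m .
\]
Channel $m$ is open if $|E-\epsilon_m|<2$. The thresholds $\epsilon_m\pm2$ are all distinct. The functions $\sin k_m(E)$ thus have different branch points and are linearly independent. The same is true of $k_m'=1/(2\sin k_m)$.

For interacting electrons let $x$ label site and spin, and let $n$ count these labels. We take
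\begin{equation}
H=\sum_{xy}h_{xy}a_x^\dagger a_y+V ,
\label{H}
\end{equation}
where $V$ is a flux independent sum of Hermitian, number conserving terms of bounded range. The branch may now be any piece of a square or cubic lattice, and hoppings and site energies may vary from place to place. We require only a fixed bound on the sum of the norms of the terms involving any one site. Let $Z_N$ and $\langle\cdot\rangle_N$ be the partition function and average at fixed $N$ and temperature $1/\beta$. Then $I(N)=\langle\hat J\rangle_N$, with $\hat J=-\partial_\varphi H$.

Throughout, $c$ and $C$ are positive constants that do not depend on $N$ or on the size of the branch. We use three known results.

(i) For $|\mu|<\Lambda$ and any integer $D\ge1$ there are polynomials $p_\pm$ of degree at most $D$ such that, on $[-\Lambda,\Lambda]$,
\begin{equation}
p_-\le 1_{E<\mu}\le 1_{E\le\mu}\le p_+,\qquad
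p_+-p_-\le \frac{C}{1+D^2(E-\mu)^2},
\label{vaaler}
\end{equation}
with $C$ depending only on $\Lambda$. These are the Selberg--Vaaler polynomials of an arc \cite{vaaler}, written in the variable $E=-\Lambda\cos\theta$.

(ii) Let $a_x(s)=e^{isH}a_xe^{-isH}$, and let $a^\#$ stand for $a$ or $a^\dagger$. The Lieb--Robinson bound for fermions \cite{nsy}, summed over sites, gives a constant $v$ with
\begin{equation}
\sum_y\|\{a_x^\#(s),a_y^\#\}\|\le Ce^{v|s|}.
\label{LR}
\end{equation}

(iii) Take the Gibbs state of a finite spin chain with bounded, finite range interactions, not necessarily translation invariant. Operators $X,Y$ supported on intervals a distance $d$ apart obey \cite{cluster}
\begin{equation}
|\langle XY\rangle-\langle X\rangle\langle Y\rangle|\le C\|X\|\,\|Y\|\,e^{-c\sqrt d}.
\label{cl}
\end{equation}
The constants depend only on $\beta$ and on the range and strength of the interactions. When the branch is a strip, a Jordan--Wigner transformation taken row by row makes $H-\mu\hat N$ such a chain. So Eq.~(\ref{cl}) applies to number conserving $X,Y$ in the grand canonical state.

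\bigskip
\noindent{\bf III Results and Discussions}

We begin with free electrons and a contact of one site, for which $K$ is a number. We assume that no eigenvector of $R$ vanishes at the contact, so that the levels of $R$ are simple. For $w_r=1$ this is automatic. An eigenvector with a node would be, up to a gauge, a real eigenvector of an open chain, and the equation at the node would force $\sin\varphi=0$.

\medskip
\noindent{\bf Result 1.} {\it Let any finite branch be attached at one site. The current of each eigenstate is a nonnegative multiple of $Q(E_l)$, where $Q(E)=K(E)\det(E-R)^2$ is a polynomial determined by the ring alone. The nonzero currents, ordered by energy, change sign at least $L_r-1$ times and at most $2M-L_r-1$ times. For $w_r=1$ they change sign exactly $L_r-1$ times.}
\medskip

Away from the levels of $R$ the first statement is Eq.~(\ref{K}). At a level with eigenvector $\chi$, the equation $(E-R)\psi_R=f$ forces $f=0$, so $\psi_R$ is a multiple of $\chi$. The double pole of $GJG$ shows that $Q$ there is a positive multiple of $\chi^\dagger J\chi$, as required.

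A closed walk feels the flux only if it winds round the hole, which takes at least $L_r$ steps. Expanding $g$ in $1/E$ gives $K=O(E^{-L_r-1})$. Hence $Q$ has degree at most $2M-L_r-1$, which is the upper bound.

For the lower bound we use traces over the shortest loop, as in Ref.~\cite{band}. The sum
\[
\sum_lI_lE_l^k=-\frac{\partial_\varphi\Tr\,h^{k+1}}{k+1}
\]
vanishes for $k\le L_r-2$ and equals $\pm2w_r\sin\varphi\neq0$ for $k=L_r-1$. With fewer than $L_r-1$ sign changes, some polynomial $p$ of degree at most $L_r-2$ would have $p(E_l)I_l>0$ for every nonzero $I_l$. This contradicts $\sum_lp(E_l)I_l=0$ and completes the proof.

For $w_r=1$, Cramer's rule gives $Q=2(-1)^{L_r}q(E)\sin\varphi$, where $q$ is the characteristic polynomial of the ring with the contact removed. The groups of equal slope are thus separated by the levels of this open chain, and not by those of the ring. There are always $L_r$ groups, like the five found for a five site ring in Ref.~\cite{sd}. The nonmagnetic levels $E=\pm1$ found there for a three site ring are the zeros of $q=E^2-1$.

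For a wider contact $K$ is a matrix, and it need not have a definite sign.

\medskip
\noindent{\bf Result 2.} {\it Suppose that all channels are open at an energy $E_0$ which is not a level of $R$, and that the numbers $K_m=u_m^TK(E_0)u_m$ take both signs. Then there are a constant $S$ and an energy interval free of ring levels in which, for large $L_s$, every subinterval of length $S/L_s$ contains nondegenerate levels of both slopes. The hypothesis holds at $E_0=0$ for the clean $10\times5$ ring, for $2\le w_s\le9$ and every $\varphi$ that is not a multiple of $\pi/3$.}
\medskip

We follow the phases of the strip on a torus, as Barra and Gaspard did for graphs \cite{bg}. In row $j$ of the strip, mode $m$ is proportional to $\sin k_m(L_s+1-j)$. The contact is row $0$, with amplitude $gf$, and row $1$ has amplitude $-f$. Put $\theta_m=L_sk_m(E)$. When no $\sin\theta_m$ vanishes, the eigenstates correspond one to one to the null vectors $f$ of
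\[
{\cal M}(E,\theta)=g(E)+\sum_m(\cos k_m+\sin k_m\cot\theta_m)\,u_mu_m^T .
\]
Each integer relation among the $k_m'(E)$ holds only at isolated energies. After a slight shift of $E_0$ we may therefore assume that the components of $k'=(k_m'(E_0))$ are rationally independent.

Let $K_a>0$, and treat $\theta$ as a free variable. Make $\cot\theta_m$ very large for $m\ne a$, and choose $\theta_a$ so that the Schur complement in channel $a$ vanishes. At this point $\theta^*$, zero is a simple eigenvalue of ${\cal M}(E_0,\theta^*)$. Its eigenvector is close to $u_a$, so $f^\dagger Kf>0$.

Along a short segment $\theta^*+sk'$, $|s|\le s_0$, the matrix ${\cal M}$ is strictly decreasing, so this eigenvalue goes from positive to negative. By continuity there are $\rho,\delta>0$ such that, for $|E-E_0|<\delta$ and $\theta$ within $\rho$ of the segment, the eigenvalue stays simple and $f^\dagger Kf>0$. We choose them so that the eigenvalue also keeps its sign within $\rho$ of either end.

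By Kronecker's theorem and compactness, every line of direction $k'$ on the torus $\theta_m$ mod $\pi$ comes within $\rho/2$ of the start of the segment in a bounded time $S'$. Put $S=S'+2s_0$. For energies within $\delta$ of $E_0$, the actual phases obey
\[
L_sk(E+s/L_s)=L_sk(E)+sk'+O(S\delta),\qquad 0\le s\le S .
\]
Decrease $\delta$ until the error is below $\rho/2$. The actual phases then follow the whole segment to within $\rho$, and the eigenvalue passes through zero. By Eq.~(\ref{K}) this gives a nondegenerate level with positive current. A channel with $K_m<0$ gives a negative current in the same way.

It remains to check the $10\times5$ ring. A single channel ring at energy $-2\cos\kappa$ has
\[
G_{11}=\frac{\sin L_r\kappa}{2\sin\kappa\,(\cos\varphi-\cos L_r\kappa)},\qquad
{\rm Re}\,G_{12}=\frac12+G_{11}\cos\kappa .
\]
At $E=0$ the five radial modes have $\kappa=\pi/6,2\pi/6,\dots,5\pi/6$, with weights $\frac13\sin^2\kappa$ on the outer edge. No denominator vanishes for the stated $\varphi$. Summing over the modes gives
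\[
g_{jj}=0,\qquad {\rm Re}\,g_{j,j+1}=\frac12-\frac18\left[\frac1{\cos\varphi-\frac12}+\frac1{\cos\varphi+\frac12}\right].
\]
Hence $\sum_mK_m=0$, while $\sum_m\epsilon_mK_m=2(w_s-1)\,\partial_\varphi{\rm Re}\,g_{12}\ne0$. The $K_m$ therefore take both signs, which completes the proof.

So the number of slope reversals between two adjacent ring levels grows in proportion to $L_s$. This happens at half filling, where Ref.~\cite{sd} found its widest plateau. The plateaus have a different origin, which is the convergence of the total current.

\medskip
\noindent{\bf Result 3.} {\it Fix the ring, its site energies, $\varphi$ and $w_s$. For each $U$ there are fillings $0=\nu_0<\nu_1<\dots<\nu_p=1$ and a function ${\cal I}$, analytic between them, such that at zero temperature
\begin{equation}
I(N)={\cal I}(N/n)+O(1/L_s),
\label{limit}
\end{equation}
uniformly when $N/n$ stays away from the $\nu_j$. For all but finitely many $U$, the $\nu_j$ can be chosen so that ${\cal I}$ has no zero between them. The $j$th interval then contains a plateau of length $(\nu_j-\nu_{j-1})n-o(n)$.}
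\medskip

Let $h_\infty$ describe the ring with a semi-infinite strip, and let $I_\infty(\mu)=\Tr\,J\,1_{h_\infty\le\mu}$ be the current of this open system \cite{open}. The ring block of its resolvent is $(z-R-\Sigma)^{-1}$, with $\Sigma=-\sum_me^{ik_m}u_mu_m^T$ and ${\rm Im}\,k_m>0$. Its entries are algebraic functions of $z$. Except at finitely many energies, the density of states on the ring is therefore analytic, and so is
\begin{equation}
I_\infty'(E)=-\frac1\pi\,{\rm Im}\,\Tr\,J\,[E-R-\Sigma(E+i0)]^{-1}.
\label{dI}
\end{equation}

Use Eq.~(\ref{vaaler}) with $\mu=E_N$, $D=L_s$ and $\Lambda>\|h_\infty\|$. A walk of at most $L_s$ steps from the ring cannot pass the end of the strip. So $p_\pm(h)$ and $p_\pm(h_\infty)$ have the same ring blocks. The projector on the $N$ occupied states lies between $p_-(h)$ and $p_+(h)$, and $1_{h_\infty\le E_N}$ lies between $p_-(h_\infty)$ and $p_+(h_\infty)$. Since $\|J\|=1$,
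\[
|I(N)-I_\infty(E_N)|\le2\,\Tr_{\rm ring}(p_+-p_-)(h_\infty)\le C/L_s ,
\]
provided $E_N$ stays away from the exceptional energies.

Next let $\nu(E)=\sum_mk_m(E)/(\pi w_s)$, where now $k_m$ is taken as $0$ below its subband and $\pi$ above it. By interlacing, removing the ring changes the number of levels below any energy by at most $M$. Hence $N/n=\nu(E_N)+O(1/L_s)$. The subbands overlap, so $\nu'\ge1/(2\pi w_s)$ throughout the band of the strip, and the inverse function $\mu(\nu)$ is Lipschitz. This proves Eq.~(\ref{limit}), with ${\cal I}(\nu)=I_\infty(\mu(\nu))$.

To count the zeros, take an interval between consecutive thresholds. There
\[
{\rm Im}\,\Sigma_{1w_s}=-\sum_{m\ {\rm open}}u_m(1)u_m(w_s)\sin k_m .
\]
By linear independence this is nonzero at some $E$, which we fix. Write $R=R_0+U$. Expression (\ref{dI}) is rational in $U$, and for large $U$ it equals
\[
\frac1\pi\sum_{k\ge1}\frac{{\rm Im}\,\partial_\varphi\Tr(R_0+\Sigma)^k}{k\,(E-U)^k}.
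\]
Walks without a step $\Sigma$ add up to a real number, so only winding walks with such a step contribute. The shortest makes $L_r-w_s+1$ hops along the outer edge and is closed by $\Sigma_{1w_s}$. It is unique up to orientation and starting point. The leading term is thus
\[
\pm\frac2\pi\,\frac{\sin\varphi\;{\rm Im}\,\Sigma_{1w_s}}{(E-U)^{L_r-w_s+2}}\ne0 .
\]
For all but finitely many $U$, then, $I_\infty'$ vanishes identically on none of these intervals. Being algebraic, it has finitely many zeros in the band. So $I_\infty$ consists there of finitely many strictly monotonic pieces, and has finitely many zeros. Adding their fillings to the $\nu_j$ completes the proof.

We have not determined the exceptional values of $U$. However, the hypothesis of Result 2 is stable under small changes of $R$. For the $10\times5$ ring and every sufficiently small $U\ne0$, the plateaus and the slope reversals therefore coexist.

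The fraction 29\% is no upper limit if other branches are allowed. Let $\mu$ lie in a gap of $R$, with $N_0$ levels below it carrying a total current $I_0\neq0$. Take a narrow band branch centred at $\mu$ and a weak contact, so that $h$ is within $\delta$ in norm of $R\oplus\mu$. For $N_0\le N\le N_0+n-M$, the occupied projector lies between the spectral projectors that exclude and include the cluster of levels near $\mu$. Both are within $O(\delta)$ of their unperturbed values, which have the same ring block. So $I(N)=I_0+O(\delta)$ uniformly in $n$, and for small $\delta$ one plateau contains all but $M$ values of $N$.

We now turn to interactions. At zero temperature they can restore the parity effect completely. Take a clean single channel ring of spinless electrons with levels $e_1<e_2<\cdots$. Its currents with one and with two electrons have opposite signs. Attach a strip of width two, and give each row the energy
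\[
e_2(\hat n_1+\hat n_2)+V_0(\hat n_1-\hat n_2)^2,\qquad V_0>0,
\]
where $\hat n_1,\hat n_2$ are the occupations of its sites. As in a superconducting grain, this favours pairs.

First switch off the hopping in the branch and the contact. Then $H-e_2\hat N$ is minimal exactly when level $e_1$ is filled, the levels above $e_2$ are empty, and each row holds zero or two electrons. For $1\le N\le2L_s+2$, every ground state thus has one electron in the ring if $N$ is odd and two if $N$ is even. By continuity, for each $L_s$ the sign of $I(N)$ still alternates when the hopping is small and nonzero. Any positive temperature rules this out in a large system.

\medskip
\noindent{\bf Result 4.} {\it Consider the Hamiltonian (\ref{H}) at any $\beta<\infty$. Fix $\eta>0$ and restrict electron numbers to $[\eta n,(1-\eta)n]$. For every branch,
\begin{equation}
\sum_N\,[I(N+1)-I(N)]^2\le C .
\label{sq}
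\end{equation}
If the branch is a strip of fixed width, clean or disordered, then for all such $N$ and $N'$,
\begin{equation}
|I(N)-I(N')|\le C\left(\frac{|N-N'|}{n}+n^{-1/12}\right).
\label{lip}
\end{equation}
In particular, if $|I(N)|\ge\delta$ and $n>(2C/\delta)^{12}$, the current keeps its sign for $|N'-N|\le\delta n/(2C)$.}
\medskip

We may assume that $n$ is large. We compare neighbouring $N$ by inserting a particle, in the spirit of Widom's method \cite{widom}. Let $\gamma$ be a normalized Gaussian centred at zero, and form the usual smeared operators
\[
b_x=\int\gamma(s)\,a_x(s)\,ds,\qquad
b_x'=e^{\beta H}b_xe^{-\beta H}=\int\gamma(s+i\beta)\,a_x(s)\,ds .
\]
The last form follows by shifting the contour. Since $\|a_x(s)-a_x\|\le C|s|$, we can fix the width of $\gamma$ so that $\|b_x-a_x\|\le\eta/2$. Define
\[
A=\frac1n\sum_xa_x^\dagger b_x,\qquad B=\frac1n\sum_xb_x'a_x^\dagger,\qquad
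\|X\|_*=\|X\|+\sum_x\|[b_x,X]\| .
\]

For a number conserving $X$, cyclicity of the trace gives
\[
Z_{N+1}\langle a_x^\dagger Xb_x\rangle_{N+1}=Z_N\langle b_x'a_x^\dagger X\rangle_N .
\]
Commute $X$ past $b_x$ and average over $x$. With $r_N=Z_{N+1}/Z_N$ this yields
\begin{equation}
\big|\langle AX\rangle_{N+1}-\langle BX\rangle_N/r_N\big|\le\|X\|_*/n .
\label{ins}
\end{equation}

To remove $A$, note that $\|A-\hat N/n\|\le\eta/2$. The operator $\tilde A=A+\max(\eta-\hat N/n,0)$ therefore has an inverse of norm at most $2/\eta$. It equals $A$ when $N\ge\eta n$. Put $W=B\tilde A^{-1}$.

We need bounds on the starred norms. The identity $[b,XY]=\{b,X\}Y-X\{b,Y\}$, Eq.~(\ref{LR}) and the Gaussian decay of $\gamma$ bound those of $A$, $B$, their adjoints and $\hat J$ by $C$. The term added to $A$ has a commutator of norm at most $1/n$ with each $b_x$. The starred norm is submultiplicative, and $[b,X^{-1}]=-X^{-1}[b,X]X^{-1}$. Hence the starred norms of $\tilde A^{-1}$, $W$ and $W^\dagger$ are bounded too. Replacing $X$ by $\tilde A^{-1}X$ in Eq.~(\ref{ins}), we obtain
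\begin{equation}
\langle X\rangle_{N+1}=\langle WX\rangle_N/r_N+O(\|X\|_*/n).
\label{step}
\end{equation}

We use this three times. The choice $X=1$ gives $\langle W\rangle_N=r_N[1+O(1/n)]$, and hence $r_N\le C$. Exchanging particles and holes gives $r_N\ge c$. The choice $X=W^\dagger$ now gives $\langle WW^\dagger\rangle_N=r_Nr_{N+1}+O(1/n)$. With $Y=W/r_N-1$, therefore,
\[
y_N\equiv\langle YY^\dagger\rangle_N=r_{N+1}/r_N-1+O(1/n),\qquad 0\le y_N\le C .
\]
Finally, $X=\hat J$ gives $I(N+1)-I(N)=\langle Y\hat J\rangle_N+O(1/n)$. The Schwarz inequality gives $|\langle Y\hat J\rangle_N|^2\le\|\hat J\|^2y_N$, and $\ln(1+y_N)\ge cy_N$. Together these yield
\begin{equation}
c\,[I(N+1)-I(N)]^2\le\ln r_{N+1}-\ln r_N+\frac Cn .
\label{key}
\end{equation}
With zero on the left, this is of the type proved by Ginibre for classical particles \cite{ginibre}. On summing over $N$ the logarithms telescope, which proves Eq.~(\ref{sq}).

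Now let the branch be a strip. We use Eq.~(\ref{key}) with $\eta/2$ in place of $\eta$. For a real number $N_0$ in $[\eta n,(1-\eta)n]$, choose $\mu$ so that the grand canonical average $\langle\hat N\rangle_\mu$ equals $N_0$. Let $P(N)\propto Z_Ne^{\beta\mu N}$ be the distribution of $\hat N$. Since $|\ln Z_N|\le Cn$, a large $|\mu|$ would concentrate $P$ within $\eta n/2$ of $0$ or $n$. Thus $|\mu|\le C$, and Eq.~(\ref{cl}) gives
\begin{equation}
{\rm Var}\,\hat N\le Cn,\qquad |{\rm Cov}(\hat J,\hat N)|\le C .
\label{var}
\end{equation}

We first show that $P$ has no rapid oscillation. Let $N^*$ maximize it. Chebyshev's inequality gives $P(N^*)\ge c/\sqrt n$, and hence $|N^*-N_0|\le Cn^{3/4}$. So Eq.~(\ref{key}) applies near $N^*$. It says that
\[
d_N=\ln[P(N+1)/P(N)]=\ln r_N+\beta\mu
\]
decreases by at most $C/n$ per step. As $d_{N^*-1}\ge0\ge d_{N^*}$, it follows that
\[
P(N^*+k)\ge P(N^*)\,e^{-Ck^2/n},\qquad |k|\le\eta n/4 .
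\]
A probability of at least $c$ then lies within $\sqrt n$ of $N^*$, and Chebyshev's inequality improves the distance to $|N^*-N_0|\le C\sqrt n$. Using also the normalization of $P$, we get
\begin{equation}
c/\sqrt n\le P(N)\le C/\sqrt n\qquad\mbox{for }|N-N_0|\le3\sqrt n .
\label{flat}
\end{equation}
The upper bound holds at $N^*$, and so for all $N$. Hence ${\rm Var}\,\hat N\ge cn$.

For $|N-N_0|\le\sqrt n$ and $k=\lceil\sqrt n\,\rceil$, the bound on the decrease of $d_N$ gives
\[
\ln\frac{P(N)}{P(N-k)}-C\le k\,d_N\le\ln\frac{P(N+k)}{P(N)}+C .
\]
By Eq.~(\ref{flat}), $|d_N|\le C/\sqrt n$. The sum of the right side of Eq.~(\ref{key}) over this window is therefore at most $C/\sqrt n$. For integer $N_0$, the Schwarz inequality now gives
\begin{equation}
|I(N)-I(N_0)|\le Cn^{-1/12}\qquad\mbox{for }|N-N_0|\le n^{1/3}.
\label{near}
\end{equation}

Let $F(N)=\max(1-n^{-1/3}|N-N_0|,0)$. By Eq.~(\ref{flat}), $\langle F(\hat N)\rangle_\mu\ge cn^{-1/6}$. Let $\hat N'$ count the electrons beyond the first $C\ln^2n$ rows of the strip. Then $\|F(\hat N)-F(\hat N')\|\le Cn^{-1/3}\ln^2n$, while Eq.~(\ref{cl}) makes the covariance of $\hat J$ and $F(\hat N')$ at most $C/n$. Hence
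\[
\left|\frac{\langle\hat JF(\hat N)\rangle_\mu}{\langle F(\hat N)\rangle_\mu}-\langle\hat J\rangle_\mu\right|\le Cn^{-1/6}\ln^2n .
\]
The ratio is an average of $I(N)$ over the range in Eq.~(\ref{near}), so
\begin{equation}
I(N_0)=\langle\hat J\rangle_\mu+O(n^{-1/12}).
\label{eq}
\end{equation}
Finally, by Eq.~(\ref{var}) and the lower bound on the variance,
\[
\frac{d\langle\hat J\rangle_\mu}{dN_0}=\frac{{\rm Cov}(\hat J,\hat N)}{{\rm Var}\,\hat N}=O(1/n).
\]
Integrating from $N$ to $N'$ and using Eq.~(\ref{eq}) at both ends proves Eq.~(\ref{lip}).

The current itself need not become small as the branch grows. By Duhamel's formula, the terms $V_c$ joining ring and branch change $\langle\hat J\rangle_\mu$ by at most $2\beta\|\hat J\|\,\|V_c\|$, whatever $L_s$ is. For a weak contact, Eq.~(\ref{eq}) thus puts $I(N)$ close to the grand canonical current of the detached interacting ring.

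\bigskip
\noindent{\bf IV Conclusion}

Our main result is that a long strip fixes the sign of the total current over ranges of $N$ proportional to its size. This had been seen numerically in a few clean systems of free electrons. We have proved it at zero temperature for any multichannel ring of free electrons with generic gate voltage. At every positive temperature we have proved it with spin, disorder and finite range interactions, wherever the current is appreciable. With interactions, the condition of positive temperature cannot be dropped. The effect does not rest on equal slopes of the levels, which are guaranteed for a contact at one site but not for a wider one.

Results 2 to 4 are asymptotic in the size of the branch, and we have not estimated their constants. The exponent $1/12$ is probably not optimal. Unscreened Coulomb interactions are not covered.

\begin{thebibliography}{99}
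\bibitem{bil} M. B\"uttiker, Y. Imry and R. Landauer, Phys. Lett. {\bf 96A}, 365 (1983).
\bibitem{exp} L. P. L\'evy et al., Phys. Rev. Lett. {\bf 64}, 2074 (1990); V. Chandrasekhar et al., ibid. {\bf 67}, 3578 (1991); D. Mailly et al., ibid. {\bf 70}, 2020 (1993).
\bibitem{cheung} H. F. Cheung, Y. Gefen, E. K. Riedel and W. H. Shih, Phys. Rev. B {\bf 37}, 6050 (1988).
\bibitem{leggett} A. J. Leggett, in {\it Granular Nanoelectronics}, edited by D. K. Ferry et al. (Plenum, New York, 1991), p. 297.
\bibitem{butt} M. B\"uttiker, Phys. Scripta {\bf T54}, 104 (1994); M. B\"uttiker and C. A. Stafford, Phys. Rev. Lett. {\bf 76}, 495 (1996).
\bibitem{deo} P. Singha Deo, Phys. Rev. B {\bf 51}, 5441 (1995); {\bf 53}, 15447 (1996). See also H.-W. Lee, Phys. Rev. Lett. {\bf 82}, 2358 (1999).
\bibitem{sd} P. A. Sreeram and P. Singha Deo, Physica B {\bf 228}, 345 (1996), cond-mat/9606202.
\bibitem{md} M. V. Moskalets and P. Singha Deo, cond-mat/9908411.
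\bibitem{berk} G. Berkolaiko, Anal. PDE {\bf 6}, 1213 (2013); L. Alon, R. Band and G. Berkolaiko, Commun. Math. Phys. {\bf 362}, 909 (2018).
\bibitem{band} R. Band, Phil. Trans. R. Soc. A {\bf 372}, 20120504 (2014).
\bibitem{open} M. B\"uttiker, Phys. Rev. B {\bf 32}, 1846 (1985); E. Akkermans, A. Auerbach, J. E. Avron and B. Shapiro, Phys. Rev. Lett. {\bf 66}, 76 (1991).
\bibitem{dt} R. L. Dobrushin and B. Tirozzi, Commun. Math. Phys. {\bf 54}, 173 (1977).
\bibitem{equiv} F. G. S. L. Brand\~ao and M. Cramer, arXiv:1502.03263; H. Tasaki, J. Stat. Phys. {\bf 172}, 905 (2018).
\bibitem{dlw} F. Divi, L. A. Lessa and C. Wang, arXiv:2605.28967.
\bibitem{ginibre} J. Ginibre, Phys. Lett. {\bf 24A}, 223 (1967).
\bibitem{vaaler} J. D. Vaaler, Bull. Amer. Math. Soc. {\bf 12}, 183 (1985); H. L. Montgomery, {\it Ten Lectures on the Interface between Analytic Number Theory and Harmonic Analysis} (AMS, Providence, 1994), Chap. 1.
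\bibitem{nsy} B. Nachtergaele, R. Sims and A. Young, Contemp. Math. {\bf 717}, 93 (2018).
\bibitem{cluster} Y. Kimura and T. Kuwahara, arXiv:2403.11431, Theorem 1. The decay is improved to an exponential by T. Bergamaschi and C.-F. Chen, arXiv:2510.08533. Both extend H. Araki, Commun. Math. Phys. {\bf 14}, 120 (1969).
\bibitem{bg} F. Barra and P. Gaspard, J. Stat. Phys. {\bf 101}, 283 (2000).
\bibitem{widom} B. Widom, J. Chem. Phys. {\bf 39}, 2808 (1963).
\end{thebibliography}
\end{document}
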